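\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Minimal foliations and contractible waists on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Finsler 2-torus, reversible or not, either carries an oriented foliation by geodesics, or has arbitrarily large simple closed geodesics in its universal cover that locally minimize the length. This answers a question of Schr\"oder, whose reversible case was recently settled by Petrunin. We also establish the alternative for hypersurfaces, in all dimensions and for all periodic convex integrands. In particular, a Riemannian torus of dimension at most seven is foliated by minimal hypersurfaces unless its universal cover contains infinitely many closed stable ones.
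\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flat 2-torus is foliated by geodesics in every direction. Some of these foliations survive a small perturbation of the metric, as KAM tori of the geodesic flow. A large perturbation may destroy all of them, and what is left are the laminations of Aubry--Mather theory \cite{Ban88}. Moser \cite{Mos86}, Bangert \cite{Ban89}, and Caffarelli and de la Llave \cite{CdL01} developed a parallel theory for hypersurfaces in tori of any dimension. There is an elementary obstruction to having a foliation by minimizers: a closed embedded stationary hypersurface in the universal cover would be touched by a leaf, against the maximum principle. In this paper we show that there is no other obstruction.

We write $\T^n=\R^n/\Z^n$, with $n\geq2$, and lift all structures to $\R^n$. Foliations are understood to be continuous, with smooth leaves and continuous tangent planes. Finsler metrics are smooth and strongly convex, but need not be reversible. A closed geodesic is a \textbf{waist} if it has a neighborhood in which no homotopic closed curve is shorter.

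We begin with surfaces.

\begin{thm}\label{t:finsler}
For every Finsler metric on $\T^2$, exactly one of the following holds.
\begin{itemize}
\item[(i)] There is an oriented foliation of $\T^2$ by geodesics.
\item[(ii)] Every compact subset of $\R^2$ is enclosed by a simple closed geodesic that is a waist, and whose orientation can be prescribed.
\end{itemize}
In particular, (i) holds if and only if $\R^2$ contains no simple closed geodesic.
\end{thm}

The fact that (i) excludes simple closed geodesics goes back to an argument of Colin de Verdi\`ere. Petrunin \cite{Pet26} recently proved the converse for Riemannian tori, and noted that his proof covers reversible Finsler metrics. For general Finsler metrics the converse is a problem of Schr\"oder (his Problem~10.1, quoted in \cite[Section~6]{Pet26}). Petrunin expects reversibility to be inessential, but leaves the problem open. He also shows that, without reversibility, a foliation can coexist with a figure-eight geodesic in $\R^2$. The word ``simple'' is therefore needed.

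Our argument is not tied to dimension two, and yields the following statement, which to our knowledge is new for all $n\geq3$.

\begin{thm}\label{t:riemannian}
For every Riemannian metric on $\T^n$ with $2\leq n\leq7$, exactly one of the following holds.
\begin{itemize}
\item[(i)] There is a foliation of $\T^n$ by minimal hypersurfaces, and $\R^n$ contains no closed embedded minimal hypersurface.
\item[(ii)] Every compact subset of $\R^n$ is enclosed by a closed embedded minimal hypersurface that minimizes the area among the boundaries in a tubular neighborhood.
\end{itemize}
\end{thm}

Thus a single closed embedded minimal hypersurface in $\R^n$, even an unstable one, forces infinitely many stable ones.

Both theorems come from a statement that requires no smoothness, no symmetry, and no bound on the dimension. An \textbf{integrand} is a continuous function $\Phi:\R^n\times\R^n\to[0,\infty)$ such that $\Phi(x,\nu)$ is $\Z^n$-periodic in $x$, convex and positively homogeneous of degree one in $\nu$, and positive for $\nu\neq0$. A set $E$ of locally finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nu_E$, has the perimeter measure
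\[
P(E;A)=\int_{A\cap\partial^*E}\Phi(x,\nu_E)\,\diff\HH^{n-1},\qquad P(E):=P(E;\R^n).
\]
We call $E$ a \textbf{minimizer} if $P(E;B)\leq P(E';B)$ whenever $B$ is an open ball and $E\triangle E'\Subset B$. A bounded set $E$ of positive measure is a \textbf{waist} if $P(E)\leq P(E')$ for all $E'$ that agree with $E$ outside some fixed neighborhood of $\partial E$. A \textbf{calibration} is a divergence-free field $z\in L^\infty(\R^n;\R^n)$ such that $z(x)\cdot\nu\leq\Phi(x,\nu)$ for almost all $x$ and all $\nu$. It \textbf{calibrates} $E$ if its flux through $\partial E$ equals the perimeter measure (see Section~\ref{s:calibrations}). Calibrated sets are minimizers.

\begin{thm}\label{t:general}
For every integrand on $\R^n$, at least one of the following holds.
\begin{itemize}
\item[(i)] There is a $\Z^n$-periodic calibration $z$ such that every point of $\R^n$ lies on the boundary of a set calibrated by $z$.
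\item[(ii)] There is $C>0$ such that, for every bounded set $\Omega$ of finite perimeter, some set $E$ that is empty or a waist satisfies
\[
P(E)\leq P(\Omega),\qquad |\Omega\setminus E|\leq C\,P(\Omega).
\]
Moreover, every bounded set is contained in a waist.
\end{itemize}
\end{thm}

\begin{rem}
In this generality the boundaries in (i) may be singular, and we do not claim that they form a foliation. They do for smooth elliptic integrands with $n\leq3$, and for Riemannian metrics with $n\leq7$ (Lemma~\ref{l:foliation}). Case (ii) is a pinning statement: the waists are barriers that keep large sets from disappearing under curvature flow. Pinning was previously exhibited for particular periodic media, see \cite{FM23}.
\end{rem}

The starting point of the proof is the method by which Asselle and Mazzucchelli \cite{AM16}, following Taimanov \cite{Tai92}, found waists of Tonelli Lagrangians on surfaces; see also \cite{CMP04,ABM17}. They minimize the action over oriented boundaries. In this class one can cut and paste without reversing any orientation, and this shows that the constraint is not active at the minimizer. In their range of energies the minimum is negative. Our functional is positive, so that its global minimizer is the empty set. We therefore minimize over boundaries repeatedly, with an obstacle that recedes a little at each step. The process stops at a waist, or else it sweeps a large region. In the second case, cutting and pasting shows that the obstacle is almost inactive in most of the region, and a limit fills $\R^n$ with minimizers. This is done in Section~\ref{s:waists}. Shrinking sets that minimize from one side were used by Gromov \cite{Gro14} and Spadaro \cite{Spa20} to construct mean convex exhaustions and hulls.

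The family obtained in this way has no reason to be periodic. In Section~\ref{s:periodic} we make it periodic by averaging calibrations, one gap at a time. Periodic calibrations were used to study plane-like minimizers by Chambolle, Goldman, and Novaga \cite{CGN14}, and the idea of working inside a gap with its stabilizer comes from Bangert \cite{Ban89}. We do not need their classification results. Theorems~\ref{t:finsler} and~\ref{t:riemannian} are deduced in Section~\ref{s:smooth}, and Section~\ref{s:tonelli} treats Tonelli Lagrangians.

\section{Calibrated boundaries}\label{s:calibrations}

\subsection{Sets of finite perimeter}
We identify sets that differ by a null set, and convergence of sets is meant in $L^1_{\mathrm{loc}}$. We say that $E$ \textbf{splits} $Y$ if both $Y\cap E$ and $Y\setminus E$ have positive measure, and that it \textbf{bisects} $Y$ if the two measures are equal. The boundary $\partial E$ consists of the points $x$ such that $E$ splits every ball $B_r(x)$.

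We use the following standard facts, see \cite{Mag12}. Their proofs only require that $\Phi$ be continuous, convex in $\nu$, and comparable with $|\nu|$. The constants depend on $\Phi$ alone.

\begin{itemize}
\item[(P1)] The perimeter is lower semicontinuous, and satisfies the cut-and-paste inequality between measures
\begin{equation}\label{e:cut}
P(E\cap E';\cdot)+P(E\cup E';\cdot)\leq P(E;\cdot)+P(E';\cdot).
\end{equation}
\item[(P2)] Assume that adding to $E$ a ball with closure in the open set $U$ never lowers the perimeter, and let $B_r(x)\subseteq U$. Then $P(E;B_r(x))\leq Cr^{n-1}$. If $|B_s(x)\setminus E|>0$ for all $s>0$, then $|B_r(x)\setminus E|\geq cr^n$. The same holds, with $E$ and its complement exchanged, if removing balls never lowers the perimeter.
\item[(P3)] The sets with $P(E;B_r(x))\leq Cr^{n-1}$ for all balls form a compact metrizable space $\KK$. Let $E_i\to E$ in $\KK$. If, on every ball, the amount by which compactly supported changes can lower the perimeter of $E_i$ tends to zero, then $E$ is a minimizer. If the $E_i$ are minimizers, every limit of points $x_i\in\partial E_i$ lies in $\partial E$.
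\end{itemize}

\subsection{The excess}
The calibrations form a convex set, which is compact and metrizable in the weak$^*$ topology. We define the \textbf{excess} $e_z(E)$ of a set $E$ with respect to a calibration $z$ by
\[
\int\psi\,\diff e_z(E):=\int\psi\,\diff P(E;\cdot)-\int_E z\cdot\nabla\psi\,\diff x,\qquad\forall\psi\in C^\infty_c(\R^n).
\]
By mollifying $z$ and applying the divergence theorem, one sees that $e_z(E)$ is a non-negative measure. It is affine in $z$. For $\psi\geq0$, the above expression is lower semicontinuous in the pair $(z,E)$. For two calibrations $z,z'$ we have
\begin{equation}\label{e:two}
\int\psi\,\diff e_{z'}(E)-\int\psi\,\diff e_z(E)=\int_E(z-z')\cdot\nabla\psi\,\diff x.
\end{equation}

The sets calibrated by $z$ are those with $e_z(E)=0$, and we denote their collection by $\CC(z)$. They are minimizers, as one checks by taking $\psi\equiv1$ near the support of a perturbation. By semicontinuity and \eqref{e:cut}, $\CC(z)$ is closed under limits, finite unions, and finite intersections.

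The next lemma is a form of the duality between minimizers and calibrations \cite{Fed74}. We include a proof, since our integrands are not even.

\begin{lem}\label{l:duality}
If a family $\EE$ of minimizers is totally ordered by inclusion, then $\EE\subseteq\CC(z)$ for some calibration $z$.
\end{lem}

\begin{proof}
By separability and weak$^*$ compactness, it is enough to calibrate finitely many members $E_1,\dots,E_m$ on arbitrarily large balls $B$. We set $u:=\sum_a\one_{E_a}$ and $I(v;A):=\int_A\Phi(x,-Dv)$. Every superlevel set of $u$ is a minimizer. By the coarea formula, $u$ minimizes $I$ under compactly supported perturbations, and $I(u;\cdot)=\sum_aP(E_a;\cdot)$.

Let $u_i\to u$ be mollifications. For almost every radius of $B$, and along a subsequence, we have $|Du|(\partial B)=0$ and $\int_{\partial B}|u_i-u|\,\diff\HH^{n-1}\to0$. Jensen's inequality and the uniform continuity of $\Phi$ in $x$ give $\limsup I(u_i;B)\leq I(u;B)$. On $L^1(B;\R^n)$ we consider the sublinear functional
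\[
N(\xi):=\inf_{\varphi\in C_c^\infty(B)}\int_B\Phi(x,\xi-\nabla\varphi)\,\diff x.
\]
Comparing $u$ with the function equal to $u_i+\varphi$ in $B$ and to $u$ outside, we obtain $N(-\nabla u_i)\geq I(u;B)-o(1)$.

The Hahn--Banach theorem provides a linear functional dominated by $N$ that agrees with $N$ at $-\nabla u_i$. It is represented by a calibration $z_i$ on $B$. The non-negative functions $\Phi(x,-\nabla u_i)+z_i\cdot\nabla u_i$ have integrals over $B$ tending to zero. We multiply them by a non-negative $\psi\in C_c^\infty(B)$ and integrate the second summand by parts. If $z$ is a weak$^*$ limit of the $z_i$, semicontinuity gives $\sum_a\int\psi\,\diff e_z(E_a)\leq0$.
\end{proof}

\subsection{Laminations and gaps}
By a \textbf{lamination} we mean a family $\Lambda$ of minimizers that contains $\varnothing$ and $\R^n$, and is closed under limits, finite unions, and finite intersections. It is compact. It is also closed under arbitrary essential unions and intersections, since these reduce to countable ones. Each $\CC(z)$ is a lamination.

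We say that $\Lambda$ is \textbf{full} if every set of positive measure is split by a member of $\Lambda$. A \textbf{gap} is a set $\Gamma=E^+\setminus E^-$ of positive measure, with $E^-\subset E^+$ in $\Lambda$, that no member of $\Lambda$ splits. Two gaps are either equal or disjoint, because neither splits the other. The \textbf{truncation} of $S$ between $E^-$ and $E^+$ is the set $(S\cup E^-)\cap E^+$.

\begin{lem}\label{l:gaps}
Let $\Lambda$ be a lamination.
\begin{itemize}
\item[(i)] A set of positive measure that is not split by any member of $\Lambda$ is contained in a gap.
\item[(ii)] Let $\Lambda$ be full, $E^-\subseteq E^+$ two members, and $|Y|<\infty$. For every $t\in[\,|E^-\cap Y|,|E^+\cap Y|\,]$ there is $S\in\Lambda$ with $E^-\subseteq S\subseteq E^+$ and $|S\cap Y|=t$.
\item[(iii)] $\Lambda$ is full if and only if every ball is bisected by a member of $\Lambda$.
\end{itemize}
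\end{lem}

\begin{proof}
(i) Let $Y$ be the set. Let $E^+$ be the intersection of the members containing $Y$, and $E^-$ the union of the members contained in $E^+\setminus Y$. Every $S\in\Lambda$ satisfies $S\supseteq E^+$ or $S\cap E^+\subseteq E^-$. Hence $E^+\setminus E^-$ is a gap.

(ii) Among the members between $E^-$ and $E^+$ with $|S\cap Y|\leq t$, let $S^-$ maximize $|S\cap Y|$. Among the members between $S^-$ and $E^+$ with $|S\cap Y|\geq t$, let $S^+$ minimize it. If $Y\cap S^+\setminus S^-$ had positive measure, some member would split it, and its truncation between $S^-$ and $S^+$ would contradict one of the two choices. Therefore $|S^\pm\cap Y|=t$.

(iii) One implication follows from (ii). Conversely, a set of positive measure occupies more than half of some ball, and is split by any set that bisects this ball.
\end{proof}

We set
\[
\XX:=\{z\text{ calibration}\ |\ \CC(z)\text{ is full}\}.
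\]
This space is invariant under translations by $\Z^n$. By Lemma~\ref{l:gaps}(iii), (P3), and the semicontinuity of the excess, it is compact. The two cases of Theorem~\ref{t:general} will correspond to $\XX\neq\varnothing$ and $\XX=\varnothing$.

\section{Local minimizers of the perimeter}\label{s:waists}

\subsection{Minimization with a receding obstacle}
A bounded set $E$ is \textbf{outward minimizing} if $P(E)\leq P(E')$ for all $E'\supseteq E$ of finite measure. Such a set belongs to $\KK$, and \eqref{e:cut} gives
\begin{equation}\label{e:intersect}
P(S\cap E)\leq P(S)\qquad\text{for all $S$ of finite measure.}
\end{equation}

\begin{lem}\label{l:hull}
Let $\Omega$ be bounded. Among the sets of finite measure containing $\Omega$, the minimum of $P$ is attained by an outward minimizing set. It can be chosen inside any given outward minimizing set that contains $\Omega$.
\end{lem}

\begin{proof}
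By the isoperimetric inequality, a minimizing sequence has bounded measure. The minimum is thus attained, by compactness and semicontinuity. Away from $\Omega$ the minimizer $E$ satisfies the lower volume bound of (P2). Since $|E|<\infty$, it is bounded. All its supersets of finite measure are competitors, so it is outward minimizing. The last claim follows from \eqref{e:intersect}.
\end{proof}

For $\delta\in(0,1]$ and a bounded set $E$, we consider the compact set
\[
E^\delta:=\{x\in\R^n\ |\ |B_\delta(x)\setminus E|=0\}\subseteq E.
\]
A \textbf{$\delta$-erosion} is a sequence $E_0\supseteq E_1\supseteq\dots$ of outward minimizing sets such that each $E_{i+1}$ minimizes $P$ among the sets of finite measure containing $E_i^\delta$. By Lemma~\ref{l:hull}, every outward minimizing set is the first term of a $\delta$-erosion. We write $E_\infty:=\bigcap_iE_i$, and note that $P(E_\infty)\leq P(E_0)$.

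\begin{lem}\label{l:limit}
The limit $E_\infty$ of a $\delta$-erosion is outward minimizing, and is either empty or a waist.
\end{lem}

\begin{proof}
The compact sets $E_i^\delta$ decrease to $E_\infty^\delta$. Hence $E_i^\delta\subseteq E_\infty^{\delta/2}$ for all large $i$. If $E'\supseteq E_\infty^{\delta/2}$ has finite measure, then $P(E_{i+1})\leq P(E')$ for all large $i$, and so $P(E_\infty)\leq P(E')$. This applies to the supersets of $E_\infty$, and to the sets that agree with $E_\infty$ outside the open $\delta/2$-neighborhood of $\partial E_\infty$.
\end{proof}

\begin{lem}\label{l:steps}
For each ball $B$ there is $C_B>0$ such that, for all $\delta\in(0,1]$, every $\delta$-erosion satisfies $|B\cap E_i\setminus E_{i+1}|\leq C_B\,\delta$ for all $i$.
\end{lem}

\begin{proof}
Let $f(x)$ be the average of $\one_{E_i}$ over $B_{2\delta}(x)$. If $x\notin E_i^\delta$, the ball $B_\delta(x)$ contains a density point of the complement of $E_i$. By (P2), $f(x)\leq1-c'$ for a constant $c'>0$. Therefore
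\[
c'\,|B\cap E_i\setminus E_i^\delta|\leq\int_B|\one_{E_i}-f|\,\diff x\leq2\delta\,|D\one_{E_i}|(B'),
\]
where $B'$ is the $2$-neighborhood of $B$. The last factor is bounded by (P2).
\end{proof}

\subsection{The cost of sweeping a cube}
An \textbf{$R$-cube} is an open cube of side $R$ with vertices in $R\,\Z^n$. We say that a $\delta$-erosion \textbf{sweeps} the cube $Q$ if
\[
|Q\setminus E_0|\leq\delta,\qquad|Q\cap E_\infty|\leq\delta.
\]

\begin{lem}\label{l:cost}
If $\XX=\varnothing$, there is a positive integer $R$ with the following property for $\delta:=1/R$. Whenever a $\delta$-erosion sweeps an $R$-cube $Q$, there exist an index $i$ and a set $D\Subset Q$ such that
\[
P(E_i\setminus D)\leq P(E_i)-\delta.
\]
\end{lem}

\begin{proof}
Suppose that, for every $R$, some erosion and some cube $Q_R$ violate the claim. After translating by elements of $\Z^n$, we can assume that every ball lies in $Q_R$ for all large $R$. If $E'\triangle E_i\Subset Q_R$, then \eqref{e:intersect} and our assumption give
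\begin{equation}\label{e:almost}
P(E')\geq P(E'\cap E_i)\geq P(E_i)-1/R.
\end{equation}
Let $\EE_R\subset\KK$ be the closure of the set of terms of the $R$-th erosion. Along a subsequence, $\EE_R$ converges in the Hausdorff metric to a compact set $\EE\subseteq\KK$. This limit is totally ordered by inclusion. By \eqref{e:almost} and (P3), it consists of minimizers.

Fix a ball $B$ and a large $R$. Along the $R$-th erosion, $|E_i\cap B|$ starts from a value at least $|B|-1/R$ and decreases to a limit at most $1/R$. By Lemma~\ref{l:steps}, it does so in steps of size at most $C_B/R$. Hence some member of $\EE$ bisects $B$. Lemma~\ref{l:duality} provides a calibration $z$ with $\EE\subseteq\CC(z)$, and $z\in\XX$ by Lemma~\ref{l:gaps}(iii). This is a contradiction.
\end{proof}

The savings found in Lemma~\ref{l:cost} occur at different stages of the erosion. The next lemma shows that they can nevertheless be added up.

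\begin{lem}\label{l:count}
With $R$ and $\delta$ as in Lemma~\ref{l:cost}, a $\delta$-erosion sweeps at most $P(E_0)/\delta$ many $R$-cubes.
\end{lem}

\begin{proof}
Let $Q_1,\dots,Q_m$ be distinct swept cubes. Let $i_a$ and $D_a\Subset Q_a$ be given by Lemma~\ref{l:cost}, and label the cubes so that $i_1\leq\dots\leq i_m$. We set
\[
S_0:=E_0,\qquad S_a:=E_{i_a}\setminus(D_1\cup\dots\cup D_a).
\]
By \eqref{e:intersect}, the set
\[
S_{a-1}\cap E_{i_a}=E_{i_a}\setminus(D_1\cup\dots\cup D_{a-1})
\]
has perimeter at most $P(S_{a-1})$. It coincides with $E_{i_a}$ in $Q_a$, because the cubes are disjoint. Removing $D_a$ from it therefore lowers its perimeter by at least $\delta$. Thus $P(S_a)\leq P(S_{a-1})-\delta$, and $0\leq P(S_m)\leq P(E_0)-m\delta$.
\end{proof}

\begin{prop}\label{p:waists}
If $\XX=\varnothing$, case (ii) of Theorem~\ref{t:general} holds.
\end{prop}

\begin{proof}
Let $R$ and $\delta$ be as above. Lemma~\ref{l:hull} gives an outward minimizing set $E_0\supseteq\Omega$ with $P(E_0)\leq P(\Omega)$. Let $E:=E_\infty$ be the limit of a $\delta$-erosion of $E_0$. It is empty or a waist by Lemma~\ref{l:limit}, and $P(E)\leq P(\Omega)$.

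We estimate $|E_0\setminus E|$ one $R$-cube at a time, with constants depending on $R$ and $\Phi$. By Lemma~\ref{l:count}, the swept cubes contribute at most $R^nP(E_0)/\delta$. If $Q$ is not swept, then $|Q\setminus E_0|>\delta$ or $|Q\cap E|>\delta$. The relative isoperimetric inequality gives $|Q\cap E_0|\leq CP(E_0;Q)$ in the first case, and $|Q\setminus E|\leq CP(E;Q)$ in the second. Summing over all cubes, we find
\[
|\Omega\setminus E|\leq|E_0\setminus E|\leq C\,P(\Omega).
\]

Finally, let $K$ be bounded. Choose an integer $\ell$ such that every $\ell$-cube contains the $2$-neighborhood of an integer translate of $K$. Take for $\Omega$ a cube made of $N^n$ such cubes. Then $|\Omega\setminus E|=O(N^{n-1})$, so one of these cubes satisfies $|Q\setminus E|=O(1/N)$. For large $N$, the volume bound in (P2) forces $E$ to contain the $1$-neighborhood of the corresponding translate of $K$. An integer translate of $E$ is the desired waist.
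\end{proof}

\section{Periodic calibrations}\label{s:periodic}

In this section we assume that $\XX\neq\varnothing$, and prove that $\XX$ contains a periodic field. For a family of sets $\Lambda$ invariant under $\Z^n$, we put
\[
\XX(\Lambda):=\{z\in\XX\ |\ \Lambda\subseteq\CC(z)\}.
\]
This is a compact space, invariant under $\Z^n$. By compactness and Zorn's lemma, there is an invariant family $\Lambda$ that is maximal among those with $\XX(\Lambda)\neq\varnothing$. We fix it. Maximality implies that $\Lambda$ is the intersection of the families $\CC(z)$ for $z\in\XX(\Lambda)$. In particular, $\Lambda$ is a lamination. We will show that it is full.

\subsection{Averaging inside a gap}
Suppose that $\Lambda$ has a gap $\Gamma=E^+\setminus E^-$, and let
\[
G:=\{k\in\Z^n\ |\ \Gamma+k=\Gamma\}.
\]
Replacing $E^\pm$ with $\bigcap_{k\in G}(E^\pm+k)$, we can assume that $E^-$ and $E^+$ are $G$-invariant. Since $G$ is abelian, there is an ergodic $G$-invariant probability measure $\PP$ on $\XX(\Lambda)$. Its barycenter
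\[
\bar z:=\int z\,\diff\PP(z)
\]
is a $G$-periodic calibration. It calibrates the members of $\Lambda$, because the excess is affine.

\begin{lem}\label{l:average}
There is $E\in\CC(\bar z)$ with $E^-\subsetneq E\subsetneq E^+$.
\end{lem}

\begin{proof}
If $G=0$, then $\PP$ is a Dirac measure and $\bar z\in\XX$. We can then take a calibrated set that splits $\Gamma$, and truncate it. From now on we let $G$ have rank $j\geq1$, and suppose that the claim is false.

Choose a linear map $\pi:\R^n\to\R^j$ that sends $G$ isomorphically onto $\Z^j$, and use it to identify these two groups. We divide the gap into the cells
\[
\Gamma_k:=\Gamma\cap\pi^{-1}\big(k+[0,1)^j\big)=\Gamma_0+k,\qquad k\in\Z^j.
\]
Distinct translates of $\Gamma$ are disjoint. Hence the translates of $\Gamma_0$ by $\Z^n$ are pairwise disjoint, and $0<|\Gamma_0|\leq1$. For a positive integer $T$, we set $A_T:=[-T,T)^j$.

Consider any $z\in\XX(\Lambda)$ and any $S\in\CC(z)$ with $E^-\subseteq S\subseteq E^+$. We write
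\[
w:=z-\bar z,\qquad s_k:=\frac{|S\cap\Gamma_k|}{|\Gamma_0|},\qquad e(T):=e_{\bar z}(S)\big(\pi^{-1}(A_{2T})\big).
\]
The constants below do not depend on $z$, $S$, or $T$.

\smallskip
\noindent\textbf{Step 1: the excess is a flux.}
Both $z$ and $\bar z$ calibrate $E^-$, and $z$ calibrates $S$. By \eqref{e:two},
\[
\int\psi\,\diff e_{\bar z}(S)=\int_{S\cap\Gamma}w\cdot\nabla\psi\,\diff x,\qquad\forall\psi\in C^\infty_c(\R^n).
\]
Fix a non-negative $\varphi\in C_c^\infty((-3,3)^j)$ equal to $1$ on $[-2,2]^j$, and a non-negative $\chi\in C_c^\infty(\R^n)$ equal to $1$ near the origin. We take $\psi(x)=\varphi(\pi x/T)\chi(x/\rho)$ and let $\rho\to\infty$. The term containing $\nabla\chi$ tends to zero, since the cells have finite measure. We obtain
\begin{equation}\label{e:flux}
e(T)\leq\frac1T\int_{S\cap\Gamma}(\nabla\varphi)(\pi x/T)\cdot\pi(w)\,\diff x\leq CT^{j-1}.
\end{equation}

\smallskip
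\noindent\textbf{Step 2: transitions require excess.}
Let $\epsilon\in(0,1/4]$. We call $k\in\Z^j$ \textbf{$\epsilon$-mixed} if the numbers $s_l$ with $|l-k|_\infty\leq1$ are neither all smaller than $\epsilon$, nor all larger than $1-\epsilon$. We claim that there is $r=r(\epsilon)>0$ such that
\[
e_{\bar z}(S)(B_r(k))\geq1/r\qquad\text{for every $\epsilon$-mixed $k$,}
\]
where the center of the ball is $k\in G\subset\R^n$.

Otherwise, after translating by elements of $G$, we find minimizers $S_i$ between $E^-$ and $E^+$ for which $0$ is $\epsilon$-mixed and $e_{\bar z}(S_i)(B_i(0))\to0$. A subsequence converges to a set calibrated by $\bar z$, which by our assumption is $E^-$ or $E^+$. The cells have finite measure, so along this subsequence the numbers $s_l$ all tend to $0$ or all tend to $1$. This is impossible, and the claim follows.

Let $N_\epsilon(T)$ be the number of $\epsilon$-mixed points in $A_T$. The balls $B_r(k)$ have bounded overlap. Hence, for all $T$ larger than a constant depending on $\epsilon$,
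\begin{equation}\label{e:mixed}
N_\epsilon(T)\leq C_\epsilon\,e(T)\leq C'_\epsilon\,T^{j-1}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: a lower bound.}
Since $\CC(z)$ is full, Lemma~\ref{l:gaps}(ii) allows us to choose $S$, depending on $z$ and $T$, so that the mean of $s_k$ over $A_T\cap\Z^j$ is $1/2$. By \eqref{e:mixed}, all but $O(T^{j-1})$ of these numbers are smaller than $1/4$ or larger than $3/4$. For large $T$, the proportion of points of $A_T\cap\Z^j$ with $s_k\geq1/2$ therefore lies in $[1/4,3/4]$.

By the isoperimetric inequality in a cubical grid, there are at least $cT^{j-1}$ adjacent pairs $k,l\in A_T\cap\Z^j$ with $s_k\geq1/2>s_l$. In each pair, $k$ is $\frac14$-mixed. Applying \eqref{e:mixed} again, we find a constant $c_0>0$ such that, for this choice of $S$ and all large $T$,
\begin{equation}\label{e:lower}
e(T)\geq c_0\,T^{j-1}.
\end{equation}

\smallskip
\noindent\textbf{Step 4: the flux cancels.}
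The vectors $W_k(z):=\int_{\Gamma_k}\pi(z-\bar z)\,\diff x$ form a bounded stationary process on $(\XX(\Lambda),\PP)$ with mean zero. By the mean ergodic theorem,
\[
\eta(m):=\int\Big|m^{-j}\!\!\sum_{k\in[0,m)^j}\!\!W_k\Big|\,\diff\PP\longrightarrow0\qquad\text{as }m\to\infty.
\]
Let $T$ be a multiple of $m$, and divide $A_{3T}\cap\Z^j$ into cubical blocks $b$ of side $m$. By stationarity, we can choose $z\in\XX(\Lambda)$ such that
\[
\sum_b\Big|\sum_{k\in b}W_k(z)\Big|\leq(6T)^j\eta(m).
\]
We then choose $S$ as in Step 3, and estimate the integral in \eqref{e:flux} block by block.

On $\Gamma_b:=\bigcup_{k\in b}\Gamma_k$, the function $(\nabla\varphi)(\pi x/T)$ is constant up to an error $Cm/T$. If $b$ contains no $\epsilon$-mixed point, the numbers $s_k$ with $k\in b$ are all smaller than $\epsilon$ or all larger than $1-\epsilon$. In both cases
\[
\Big|\int_{S\cap\Gamma_b}\pi(w)\,\diff x\Big|\leq C\epsilon\,m^j+\Big|\sum_{k\in b}W_k(z)\Big|.
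\]
There are at most $N_\epsilon(3T)$ other blocks, and for each of them the left-hand side is at most $Cm^j$. Summing up and using \eqref{e:mixed}, we obtain
\[
e(T)\leq C\,T^{j-1}\Big(\frac mT+\epsilon+\eta(m)\Big)+C''_\epsilon\,m^j\,T^{j-2},
\]
where $C$ is independent of $\epsilon$ and $m$. We choose $\epsilon$ and $m$ so that $C(\epsilon+\eta(m))<c_0/2$. For large $T$, this contradicts \eqref{e:lower}.
\end{proof}

\subsection{Gluing along the gaps}

\begin{prop}\label{p:periodic}
If $\XX\neq\varnothing$, then $\XX$ contains a $\Z^n$-periodic calibration.
\end{prop}

\begin{proof}
We first show that $\Lambda$ is full. If it is not, it has a gap $\Gamma$ by Lemma~\ref{l:gaps}(i). Let $E$ be given by Lemma~\ref{l:average}. The sets $E+k$ with $k\in G$ are calibrated by $\bar z$. The excess is affine and non-negative, so they are all calibrated by $\PP$-almost every $z$. We fix one such $z\in\XX(\Lambda)$.

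Let $\{k_a\}$ be a system of representatives of $\Z^n/G$. The fields $z_a:=z(\cdot-k_a)$ belong to $\XX(\Lambda)$, and the gaps $\Gamma+k_a$ are pairwise disjoint. We define
\[
z':=z+\sum_a\one_{\Gamma+k_a}(z_a-z).
\]
By \eqref{e:two}, $\one_S(z_a-z)$ is divergence-free for every $S\in\Lambda$. A gap is a difference of two such sets, so each term of the sum is divergence-free. Hence $z'$ is a calibration. A set $S\in\Lambda$ splits no gap, and thus $\one_S(z'-z)$ is a sum of some of those terms. By \eqref{e:two} again, $z'$ calibrates $\Lambda$.

On an arbitrary gap $F^+\setminus F^-$ of $\Lambda$, the field $z'$ agrees with a field $\tilde z\in\XX(\Lambda)$, which is either $z$ or one of the $z_a$. Both $z'$ and $\tilde z$ calibrate $F^-$. Therefore \eqref{e:two} gives
\begin{equation}\label{e:same}
e_{z'}(S)=e_{\tilde z}(S)\qquad\text{whenever }F^-\subseteq S\subseteq F^+.
\end{equation}

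This identity implies that $z'\in\XX$. Indeed, let $Y$ have positive measure, and assume that no member of $\Lambda$ splits it. Then $Y$ lies in a gap $F^+\setminus F^-$, and is split by a member of $\CC(\tilde z)$. The truncation of this member between $F^-$ and $F^+$ still splits $Y$, and is calibrated by $z'$.

The identity \eqref{e:same} also shows that $z'$ calibrates $E+k+k_a$ for all $k\in G$ and all $a$, that is, every integer translate of $E$. We can thus add these translates to $\Lambda$ and keep $\XX(\Lambda)$ non-empty. As $E$ splits $\Gamma$, it does not belong to $\Lambda$. This contradicts maximality, and so $\Lambda$ is full.

Now take any $z\in\XX(\Lambda)$, and average its integer translates over larger and larger cubes. A weak$^*$ limit of the averages is a periodic calibration that calibrates $\Lambda$. It belongs to $\XX$, since $\Lambda$ is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
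If $\XX=\varnothing$, we apply Proposition~\ref{p:waists}. Otherwise, Proposition~\ref{p:periodic} gives a periodic $z\in\XX$. For $x\in\R^n$, let $E_i\in\CC(z)$ bisect $B_{1/i}(x)$. Then $\partial E_i$ meets this ball. By (P3), a subsequence converges to some $E\in\CC(z)$ with $x\in\partial E$.
\end{proof}

\section{Smooth integrands}\label{s:smooth}

We call $\Phi$ \textbf{regular} in either of the following situations.
\begin{itemize}
\item We have $n\leq3$, $\Phi$ is smooth for $\nu\neq0$, and $\Phi_{\nu\nu}(x,\nu)$ is positive definite on $\nu^\perp$.
\item We have $n\leq7$, and $\Phi(x,\nu)=(\det g(x))^{1/2}(g^{ab}(x)\nu_a\nu_b)^{1/2}$ is the area integrand of a smooth Riemannian metric $g$.
\end{itemize}
For a regular integrand, a set that minimizes the perimeter in a ball has a smooth stationary boundary there, and convergence of minimizers implies locally smooth convergence of their boundaries. This is classical for curves. We refer to \cite{SSA77} for $n=3$, and to \cite{Sim83} for the area. We also use the strong maximum principle: if two nested sets have smooth stationary boundaries with a common point, then the boundaries agree near that point.

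\begin{lem}\label{l:foliation}
Let $\Phi$ be regular, and let $z$ be as in Theorem~\ref{t:general}(i). The connected components of the boundaries of the sets in $\CC(z)$ are the leaves of a co-oriented foliation of $\R^n$, invariant under $\Z^n$.
\end{lem}

\begin{proof}
Let $E,E'\in\CC(z)$ and $x\in\partial E\cap\partial E'$. The sets $E\cap E'$ and $E\cup E'$ are calibrated as well, and the definition of the excess then shows that \eqref{e:cut} is an equality. Hence $x$ lies on the boundary of one of them. This set is a minimizer, and is comparable by inclusion with both $E$ and $E'$. By the maximum principle, $E$ and $E'$ agree near $x$.

It follows that two boundary components that meet are equal, with the same co-orientation. The components thus partition $\R^n$, and the partition is invariant because $z$ is periodic. By the compactness of $\CC(z)$ and smooth convergence, the component through $y$ depends continuously on $y$ in the local $C^1$ topology. Near a point $x$, the local pieces of the components are therefore disjoint graphs over the tangent plane at $x$, continuously parametrized by their intersection with a normal segment. This gives the foliation charts.
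\end{proof}

\begin{lem}\label{l:obstruction}
If $\Phi$ is regular and $\XX\neq\varnothing$, no bounded domain $U$ has a smooth, connected, stationary boundary.
\end{lem}

\begin{proof}
Assume that $U$ is such a domain. Let $z\in\XX$, and let $S$ be the smallest member of $\CC(z)$ containing $U$. For large $i$, Lemma~\ref{l:gaps}(ii) gives $S_i\in\CC(z)$ with $S_i\subseteq S$ and $|U\setminus S_i|=1/i$. By the choice of $S$, we have $S_i\to S$. Each $\partial S_i$ meets $U$, so $\partial S$ meets $\overline U$ by (P3). By the maximum principle, $\partial U$ is a component of $\partial S$. Removing $U$ from $S$ then lowers the perimeter, although $S$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:riemannian}]
If $\XX\neq\varnothing$, case (i) follows from Proposition~\ref{p:periodic} and Lemmas~\ref{l:foliation} and~\ref{l:obstruction}. If $\XX=\varnothing$, Proposition~\ref{p:waists} gives a waist $E$ containing any prescribed ball. Its boundary is a closed embedded minimal hypersurface. Consider the component of $E$ that contains the ball. Its outer boundary encloses the ball, and minimizes the area among the boundaries in a thin tubular neighborhood. This is case (ii), which is clearly incompatible with (i).
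\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finsler}]
Let $F$ be the Finsler metric, and $J$ the rotation by $\pi/2$. The integrand $\Phi(x,\nu):=F(x,J\nu)$ is regular, and $P(E)$ is the length of the oriented boundary of $E$. Stationary boundaries are geodesics.

Assume that (i) fails. By Lemma~\ref{l:foliation}, case (ii) of Theorem~\ref{t:general} holds. As in the previous proof, every disk is enclosed by a counterclockwise simple closed geodesic $\gamma$ that minimizes the length among the oriented boundaries in an open annulus $V\supset\gamma$.

Any closed curve in $V$ homotopic to $\gamma$ can be approximated by a polygon in general position with almost the same length. The polygon decomposes into simple oriented loops. Their classes in $\pi_1(V)\cong\Z$ belong to $\{-1,0,1\}$ and add up to the class of $\gamma$. One of these loops is thus homotopic to $\gamma$, and is at least as long. Hence $\gamma$ is a waist. To get clockwise waists, we apply the same argument to $F(x,-v)$, which has no oriented geodesic foliation either.

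For the converse we recall the turning number argument, see \cite[Section~6]{Pet26}. An oriented geodesic foliation has a continuous non-vanishing tangent field $X$ on $\R^2$, which has degree zero along every closed curve. A simple closed geodesic $\gamma$ has turning number $\pm1$, so $\dot\gamma$ is a positive multiple of $X$ at some point. Then $\gamma$ is a leaf, and $X$ has degree $\pm1$ along it. This is impossible.
\end{proof}

\section{Tonelli Lagrangians above the Ma\~n\'e critical value}\label{s:tonelli}

Let $L:\mathrm T\T^2\to\R$ be a Tonelli Lagrangian, with dual Hamiltonian $H$. Its strict Ma\~n\'e critical value $c_0(L)$ is the infimum of $\max_qH(q,\eta_q)$ over all closed 1-forms $\eta$, see \cite{CIPP98}. The waists of \cite{AM16} have energy below this value. Above it, the existence of contractible waists is decided by the invariant tori. By an \textbf{invariant graph} we mean the image of a continuous section of $\mathrm T\T^2$ that is preserved by the Euler--Lagrange flow.

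\begin{cor}
For every $k>c_0(L)$, exactly one of the following holds.
\begin{itemize}
\item[(i)] The level of energy $k$ contains an invariant graph.
\item[(ii)] The level of energy $k$ contains infinitely many contractible periodic orbits that lift to simple closed curves in $\R^2$ and locally minimize the free-period action $\int(L+k)\,\diff t$.
\end{itemize}
\end{cor}

\begin{proof}
Choose a closed 1-form $\eta$ with $H(q,\eta_q)<k$ for all $q$. The formula
\[
F(q,v):=\max\{p(v)-\eta_q(v)\ |\ H(q,p)\leq k\}
\]
defines a Finsler metric, whose geodesics are the orbits of energy $k$ up to reparametrization. Its oriented geodesic foliations correspond to the invariant graphs of energy $k$. We have
\[
L(q,v)+k\geq F(q,v)+\eta_q(v),
\]
with equality on the level of energy $k$. Since $\eta$ integrates to zero on contractible loops, every contractible waist of $F$, parametrized with energy $k$, is a local minimizer of the free-period action. The statement now follows from Theorem~\ref{t:finsler}.
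\end{proof}

\begin{thebibliography}{CIPP98}

\bibitem[ABM17]{ABM17} L. Asselle, G. Benedetti, and M. Mazzucchelli, \emph{Minimal boundaries in Tonelli Lagrangian systems}, arXiv:1705.02488.

\bibitem[AM16]{AM16} L. Asselle and M. Mazzucchelli, \emph{On Tonelli periodic orbits with low energy on surfaces}, arXiv:1601.06692.

\bibitem[Ban88]{Ban88} V. Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported \textbf{1} (1988), 1--56.

\bibitem[Ban89]{Ban89} V. Bangert, \emph{On minimal laminations of the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989), 95--138.

\bibitem[CdL01]{CdL01} L. Caffarelli and R. de la Llave, \emph{Planelike minimizers in periodic media}, Comm. Pure Appl. Math. \textbf{54} (2001), 1403--1441.

\bibitem[CGN14]{CGN14} A. Chambolle, M. Goldman, and M. Novaga, \emph{Plane-like minimizers and differentiability of the stable norm}, J. Geom. Anal. \textbf{24} (2014), 1447--1489.

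\bibitem[CIPP98]{CIPP98} G. Contreras, R. Iturriaga, G. P. Paternain, and M. Paternain, \emph{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom. Funct. Anal. \textbf{8} (1998), 788--809.

\bibitem[CMP04]{CMP04} G. Contreras, L. Macarini, and G. P. Paternain, \emph{Periodic orbits for exact magnetic flows on surfaces}, Int. Math. Res. Not. (2004), no.~8, 361--387.

\bibitem[Fed74]{Fed74} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. \textbf{24} (1974), 351--407.

\bibitem[FM23]{FM23} W. M. Feldman and P. S. Morfe, \emph{The occurrence of surface tension gradient discontinuities and zero mobility for Allen--Cahn and curvature flows in periodic media}, Interfaces Free Bound. \textbf{25} (2023).

\bibitem[Gro14]{Gro14} M. Gromov, \emph{Plateau--Stein manifolds}, Cent. Eur. J. Math. \textbf{12} (2014), 923--951.

\bibitem[Mag12]{Mag12} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

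\bibitem[Mos86]{Mos86} J. Moser, \emph{Minimal solutions of variational problems on a torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{3} (1986), 229--272.

\bibitem[Pet26]{Pet26} A. Petrunin, \emph{Tori without contractible closed geodesics}, arXiv:2611.33500.

\bibitem[SSA77]{SSA77} R. Schoen, L. Simon, and F. J. Almgren, \emph{Regularity and singularity estimates on hypersurfaces minimizing parametric elliptic variational integrals}, Acta Math. \textbf{139} (1977), 217--265.

\bibitem[Sim83]{Sim83} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem[Spa20]{Spa20} E. Spadaro, \emph{Mean-convex sets and minimal barriers}, Le Matematiche \textbf{75} (2020).

\bibitem[Tai92]{Tai92} I. A. Taimanov, \emph{Closed non self-intersecting extremals of multivalued functionals}, Siberian Math. J. \textbf{33} (1992), 686--692.

\end{thebibliography}

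\end{document}
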